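\documentclass[a4paper,10pt]{article}
\usepackage{charter,eulervm}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\asso}[1]{\ensuremath{\mathtt{asso}(#1)}}
\newcommand{\first}[1]{\ensuremath{\mathtt{first}(#1)}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Approximate Association in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The association set problem, also known as cluster vertex deletion,
  asks for a minimum-weight set of vertices whose removal leaves a
  disjoint union of cliques.  The known algorithms achieve ratio $2.5$
  in $O(mn)$ time for unit weights, and ratio $2$ in $O(n^4)$ time.  We
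  show that for every fixed $\epsilon>0$, ratio $2+\epsilon$ can be
  achieved in linear time.  We also achieve ratio $2$ in $O(\delta m)$
  time, where $\delta$ is the degeneracy of the graph; this is
  $O(m^{3/2})$ on all graphs and linear on planar graphs.  Both
  algorithms are deterministic and allow weights.  They rest on a
  recursive weighting of an arbitrary part of a neighborhood, which also
  gives a short new proof that ratio $2$ is attainable.
\end{abstract}

\section{Introduction}

A graph is a \emph{cluster graph} if all its components are cliques, or
equivalently, if it has no induced path on three vertices ($P_3$).  An
\emph{association set} of a graph $G$ is a vertex set $X$ such that
$G-X$ is a cluster graph.  When edges record similarity, $X$ is a set of
outliers without which the data clusters perfectly.  Finding an
association set of minimum size or weight is the \emph{association set}
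problem, widely studied under the name \emph{cluster vertex
  deletion}~\cite{huffner,cao-li}.  The minimum size also serves as a
structural parameter~\cite{doucha}, and algorithms using this parameter
need a small association set to start from.  Throughout, the input graph
has $n$ vertices and $m$ edges.  Isolated vertices can be discarded, so
we take $n=O(m)$.

Since the task is to hit all induced $P_3$'s, ratio $3$ is immediate.
You, Wang, and Cao~\cite{you} were the first to do better: they obtained
ratio $2.5$ for unit weights in $O(mn)$ time.  Fiorini, Joret, and
Schaudt handled arbitrary weights with ratio $7/3$~\cite{fjs16} and then
$9/4$~\cite{fjs20}.  Aprile, Drescher, Fiorini, and Huynh~\cite{aprile}
reached ratio $2$.  Their algorithm takes $O(n^4)$ arithmetic
operations, and to our knowledge this has not been improved; it is the
bound used in the recent work of Fan~\cite{fan}.

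The constant $2$ is a natural limit.  Attaching a pendant vertex to every
vertex reduces vertex cover to association set and preserves the
approximation ratio~\cite{fjs20,aprile}.  Every constant ratio below $2$
is hard for vertex cover under the unique games
conjecture~\cite{khot-regev}, and a recent preprint proves it
NP-hard~\cite{openai}.  For vertex cover, however, ratio $2$ is
attainable in linear time~\cite{bye81}, whereas for association set we
know of no earlier linear-time algorithm with a ratio below $3$.  Our
main result gives such an algorithm for every constant ratio above $2$.

\begin{theorem}\label{thm:linear}
  For every integer $k\ge 1$, the weighted association set problem has a
  deterministic approximation algorithm of ratio $2+1/k$ that runs in
  time
  \[
    O\bigl(\min\{k^2 m,\; m+k^2 n\log n\}\bigr).
  \]
\end{theorem}

With $k=2$ we get the ratio of You et al.\ in $O(m)$ time instead of
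$O(mn)$.  By the second bound, when $m\ge n\log n$, linear time suffices
even for ratio $2+O(\sqrt{n\log n/m})$.

The same algorithm, with another choice of parameters, has ratio $2$.
The \emph{degeneracy} $\delta$ of a graph is the largest minimum degree
of any of its subgraphs.  It satisfies $\delta<n$ and
$\delta\le\sqrt{2m}$.

\begin{theorem}\label{thm:two}
  The weighted association set problem has a deterministic approximation
  algorithm of ratio $2$ that runs in $O(\delta m)$ time, and hence in
  $O(m^{3/2})$ time.
\end{theorem}

This improves the result of You et al.\ in both ratio and time.  It is
faster than the algorithm of Aprile et al.\ by a factor of at least $n$
on every graph, and it is linear on every class of bounded degeneracy,
such as a proper minor-closed class.

Our approach is the local ratio technique~\cite{bye85}, in the form
developed for this problem in~\cite{fjs16,fjs20,aprile}.  One merges
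twins and repeatedly subtracts from the vertex weights a multiple of a
local weight function $c$.  Suppose that every association set has at
least $(c(V)-1)/2$ of the total weight $c(V)$, and that $c$ is positive
on a closed neighborhood.  A minimal solution misses a vertex of that
neighborhood, so it costs at most $c(V)-1$, which is within twice the
optimum.  Aprile et al.\ proved that around each vertex of a twin-free
graph there is either such a function, or one for which every association
set has at least half of the total weight.  Their construction removes
holes and induced $2P_3$'s from the neighborhood, uses a clique tree of
what remains, and peels off the second neighborhood one vertex at a time.

We replace this construction by a single recursion, modeled on the
decomposition of trivially perfect graphs by universal
vertices~\cite{wolk} but valid in every graph.  Its base case is the
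weighting of a clique due to Fiorini et al.~\cite{fjs20}.  The recursion
applies to any set $U$ consisting of a vertex and \emph{some} of its
neighbors, and it takes $O(|U|^2)$ time.  From the rest of the graph it
needs only one vertex for each edge inside $U$, a witness that the ends
of the edge are not twins.  If a neighborhood is large, we look only at a
window of $2k$ neighbors, where one lost unit of weight matters little.
That local structures of bounded size can give ratio $2+\epsilon$ is
known in another form: Aprile et al.\ proved this bound for
$\mathrm{poly}(1/\epsilon)$ rounds of the Sherali--Adams hierarchy.  The
remaining difficulty is to find the witnesses fast while vertices are
being deleted and new twins keep appearing.  We do so lazily, and charge
the work to the degrees of deleted vertices.

We remark that the best statement one could hope for, ratio exactly $2$
in linear time on all graphs, is not proved here.  For ratio $2$ our
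algorithm inspects all pairs of vertices in a neighborhood.  Its running
time is thus that of the classical triangle listing algorithm of Chiba
and Nishizeki~\cite{chiba}, and we do not know whether this can be
avoided.

\section{Preliminaries}

Graphs are finite, simple, and undirected.  We write $N_H(v)$ and
$N_H[v]$ for the open and closed neighborhoods of $v$ in a graph $H$, and
$\deg(v)$ for the degree of $v$ in the \emph{input} graph $G$.  A
\emph{weight function} assigns a nonnegative integer to each vertex, and
$w(A)=\sum_{v\in A}w(v)$.  The function $\one_x$ is $1$ at $x$ and $0$
elsewhere.  We work on a word RAM with words of $\Omega(\log n)$ bits,
and assume that each input weight fits in $O(1)$ words.

\begin{center}
  \fbox{\parbox{0.9\linewidth}{
      Weighted association set\\[1mm]
      \begin{tabular}{rl}
        \textit{Input:} & A graph $G$ and a weight function $w$.\\
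        \textit{Task:} & Minimize $w(X)$ over all association sets $X$ of $G$.
      \end{tabular}}}
\end{center}

The minimum is denoted by $\asso{G,w}$.  A set $S\subseteq V(H)$ is a
\emph{cluster set} of $H$ if $H[S]$ is a cluster graph, that is, if its
complement is an association set.  It is \emph{dominating} if it meets
$N_H[v]$ for every $v\in V(H)$.  The \emph{surplus} of $S$ under a weight
function $c$ is
\[
  \sigma(c,S)=c(S)-c(V(H)\setminus S).
\]
The surplus is linear in $c$, and $\sigma(\one_x,S)$ is $1$ if $x\in S$
and $-1$ otherwise.  The empty set counts as a clique.

Distinct vertices $a,b$ are \emph{twins} of $H$ if $N_H[a]=N_H[b]$.  A
vertex $x$ \emph{distinguishes} adjacent vertices $a,b$ if it lies in
exactly one of $N_H[a]$ and $N_H[b]$.  Then $\{a,b,x\}$ induces a $P_3$,
so no cluster set contains all three.  We identify the vertices of $G$
with $1,\dots,n$.  For an edge $ab$ of an induced subgraph $H$, let
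$\first{a,b}$ be the smallest vertex of $H$ that distinguishes $a$ and
$b$, or $n+1$ if they are twins of $H$.  A set $Q\subseteq V(H)$ is
\emph{twin-free} if no two of its vertices are twins of $H$; they may
well be twins of $H[Q]$.  The following observation is
from~\cite{fjs16,fjs20}.

\begin{proposition}\label{prop:twins}
  Let $a,b$ be twins of $H$.  If a cluster set $S$ contains $a$, then
  $S\cup\{b\}$ is a cluster set.  If $w'$ is obtained from $w$ by adding
  the weight of $b$ to that of $a$, then $\asso{H-b,w'}\le\asso{H,w}$.
\end{proposition}
\begin{proof}
  If $b\notin S$, its neighbors in $S$ are exactly the vertices of the
  component of $H[S]$ containing $a$.  This proves the first claim.
  Hence some minimum association set $X$ contains both or neither of
  $a,b$.  Then $X\setminus\{b\}$ is an association set of $H-b$, and
  $w'(X\setminus\{b\})=w(X)$.
\end{proof}

A \emph{cone} of $H$ is a set $Q\subseteq V(H)$ such that
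$Q\subseteq N_H[z]$ for some $z\in Q$.  The set of all such vertices $z$
is the \emph{apex} of $Q$, denoted by $Z(Q)$.  It is a nonempty clique.
If a cluster set $S$ meets $Z(Q)$, then $S\cap Q$ lies in one component
of $H[S]$, and so it is a clique.

\section{The approximation algorithm}

We first construct the local weight functions.  Fix a graph $H$.  The
\emph{table} of a set $Q\subseteq V(H)$ records for each pair $a,b\in Q$
whether they are adjacent and, if so, the value $\first{a,b}$.  A local
weight function $c$ is stored as a list in which each vertex $x$ occurs
$c(x)$ times.

We begin with cliques.  The next lemma is a variant of the clique
weighting of Fiorini et al.~\cite{fjs20}.  We give a top-down proof,
which uses only the table.

\begin{lemma}\label{lem:clique}
  Let $Z$ be a nonempty twin-free clique of $H$.  From its table we can
  compute in $O(|Z|^2)$ time a weight function $t_Z$ that is positive on
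  $Z$, has total weight $2|Z|-1$, and satisfies, for every cluster set
  $S$ of $H$,
  \[
    \sigma(t_Z,S)\le
    \begin{cases}
      1 & \text{if } S\cap Z\ne\emptyset,\\
      -1 & \text{if } S\cap Z=\emptyset.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  If $Z=\{z\}$, take $t_Z=\one_z$.  Otherwise, fix $a\in Z$ and let $x$
  be the minimum of $\first{a,b}$ over $b\in Z\setminus\{a\}$.  It is a
  vertex of $H$ because $Z$ is twin-free.  Let $B$ consist of those $b$
  with $\first{a,b}=x$, and let $A=Z\setminus B$.  Both sets are
  nonempty.  The vertex $x$ distinguishes $a$ from every vertex of $B$
  and, being the minimum, from no other vertex of $A$.  Thus it
  distinguishes every vertex of $A$ from every vertex of $B$.  Define
  \[
    t_Z=t_A+t_B+\one_x .
  \]
  By induction, this function is positive on $Z$ and has total weight
  $2|Z|-1$.

  If $S$ meets both $A$ and $B$, then $x\notin S$, and the surplus is at
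  most $1+1-1=1$.  If $S$ meets exactly one of them, the surplus is at
  most $1-1+1=1$.  If it meets neither, the surplus is at most
  $-1-1+1=-1$.  There are $|Z|-1$ splits in all, each taking $O(|Z|)$
  time.
\end{proof}

So $t_Z$ behaves like a single vertex of unit weight, which is in $S$
whenever some vertex of $Z$ is.  The following lemma extends this from
cliques to all cones, and it is the heart of the paper.  Its third
assertion is there to carry the induction.

\begin{lemma}\label{lem:cone}
  Let $Q$ be a twin-free cone of $H$.  From its table we can compute in
  $O(|Q|^2)$ time a weight function $c_Q$ with the following properties.
  \begin{enumerate}[(1)]
  \item It is positive on $Q$, and its total weight is at most $2|Q|-1$.
  \item $\sigma(c_Q,S)\le 1$ for every cluster set $S$ of $H$.
  \item $\sigma(c_Q,S)\le -1$ for every cluster set $S$ of $H$ such that
    $S\cap Q$ is a clique disjoint from $Z(Q)$.
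  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on $|Q|$.  Write $Z=Z(Q)$.  If $Q=Z$, take $c_Q=t_Z$
  and apply Lemma~\ref{lem:clique}.  Otherwise we partition
  $R_1=Q\setminus Z$ greedily.  As long as $R_i$ is nonempty, choose a
  vertex $b_i$ of maximum degree in $H[R_i]$, and set
  \[
    Q_i=N_H[b_i]\cap R_i,\qquad R_{i+1}=R_i\setminus Q_i .
  \]
  This yields twin-free cones $Q_1,\dots,Q_p$.  We have $p\ge2$, since
  $p=1$ would give $Q\subseteq N_H[b_1]$ and hence $b_1\in Z$.

  A vertex of $Z(Q_i)$ is adjacent to all the other vertices of $Q_i$, so
  it already has as many neighbors in $Q_i$ as $b_i$ has in $R_i$.  By
  the choice of $b_i$, it has no neighbor in $R_{i+1}$.  Consequently,
  \begin{equation}\label{eq:apexes}
    \text{there is no edge between $Z(Q_i)$ and $Z(Q_j)$ when $i\ne j$.}
  \end{equation}

  Pick any $z\in Z$ and define
  \[
    f=t_Z+(p-2)\one_z,\qquad g=\sum_{i=1}^p c_{Q_i},\qquad c_Q=f+g .
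  \]
  The function $c_Q$ is positive on $Q$, and its total weight is at most
  \[
    (2|Z|-1)+(p-2)+\sum_{i=1}^p(2|Q_i|-1)=2|Q|-3 .
  \]
  This proves (1).

  Let $S$ be a cluster set.  By Lemma~\ref{lem:clique}, and since
  $p\ge2$,
  \[
    \sigma(f,S)\le
    \begin{cases}
      p-1 & \text{if } S\cap Z\neq\emptyset,\\
      1-p & \text{if } S\cap Z=\emptyset.
    \end{cases}
  \]
  Applying (2) to each $Q_i$ gives $\sigma(g,S)\le p$.  If $S\cap Q$ is a
  clique, we can say more.  By~\eqref{eq:apexes}, $S$ then meets at most
  one of the apexes $Z(Q_i)$.  Hence (3) applies to at least $p-1$ of the
  cones $Q_i$, and $\sigma(g,S)\le 1-(p-1)=2-p$.  There are now three
  cases.
  \begin{itemize}
  \item If $S$ meets $Z$, then $S\cap Q$ is a clique, and
    $\sigma(c_Q,S)\le(p-1)+(2-p)=1$.
  \item If $S$ misses $Z$ and $S\cap Q$ is not a clique, then
    $\sigma(c_Q,S)\le(1-p)+p=1$.
  \item If $S$ misses $Z$ and $S\cap Q$ is a clique, then
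    $\sigma(c_Q,S)\le(1-p)+(2-p)\le-1$.
  \end{itemize}
  This proves (2) and (3).

  It remains to bound the time.  The whole recursion refines a partition
  of $Q$, each step splitting one part in two.  We keep the degree of
  every vertex within its current part.  With these degrees, an apex or a
  set $Q_i$ is found in $O(|Q|)$ time.  The apexes of all recursive calls
  partition $Q$, so only $O(|Q|)$ such sets are sought.  When a part is
  split into $A$ and $B$, the degrees are updated in $O(|A||B|)$ time.
  Each pair of vertices is separated at most once, so the updates take
  $O(|Q|^2)$ time in total.  So do the calls to Lemma~\ref{lem:clique},
  as they are made on disjoint sets.
\end{proof}

For example, if $Q$ induces a star with $d\ge2$ leaves, then $c_Q$ is
$d-1$ on the center and $1$ on each leaf, as in~\cite{fjs20}.  If $Q$
induces a gem or a dart, two of the five graphs used in~\cite{you}, then
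$c_Q$ is $1$ on all five vertices.

\begin{lemma}\label{lem:local}
  Let $U$ be a twin-free set with $v\in U\subseteq N_H[v]$, and let
  $c=c_U$.  Let $X$ be the complement of a dominating cluster set of $H$.
  \begin{enumerate}[(1)]
  \item If $U=N_H[v]$, then $c(X)\le 2\,\asso{H,c}$.
  \item If $|U|=2k+1$ with $k\ge1$, then $c(X)\le(2+1/k)\,\asso{H,c}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Lemma~\ref{lem:cone}(2), applied to the complement of a minimum
  association set, gives $c(V(H))\le 2\,\asso{H,c}+1$.  In the first
  case, some vertex of $U$ is not in $X$, so $c(X)\le c(V(H))-1$.  In the
  second case, $c(V(H))\ge 2k+1$, so $\asso{H,c}\ge k$.  Therefore
  $c(X)\le 2\,\asso{H,c}+1\le(2+1/k)\,\asso{H,c}$.
\end{proof}

The algorithm is given in Fig.~\ref{fig:alg}.  Besides the weighted
graph, it takes an integer $k$ and an ordering of the vertices.  The
ordering affects the running time but not the guarantee.  We call $v_i$
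the \emph{center}, $U$ its \emph{window}, and one execution of
steps~2.1--2.4 a \emph{round}.  Every round deletes one vertex from the
working graph $H$, so there are exactly $n$ rounds.  Deleting a vertex
from $H$ does not put it into the solution; that is decided in step~3.

The scaling in step~1 and the rounding in step~2.3 keep all numbers
integral and within $O(1)$ words.  Without them, the denominators could
grow in every round.  As we shall see, they cost nothing in the ratio.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{0.94\linewidth}\small
      {\bf Algorithm \sc window-asso}\\
      {\sc Input}: a graph $G$, a weight function $w$, an integer $k$ with $1\le k\le n$,\\
      \hspace*{10mm} and an ordering $\langle v_1,\dots,v_n\rangle$ of $V(G)$.\\
      {\sc Output}: an association set of $G$.
      \begin{tabbing}
        AAA\=AA\=AA\=AA\=\kill
        1.\> $H\leftarrow G$; \ $w\leftarrow 2kn^2\cdot w$;\\
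        2.\> {\bf for} $i=1,\dots,n$ {\bf do}\\
        \>\> $U\leftarrow\{v_i\}$;\\
        \>\> {\bf while} $v_i\in V(H)$ {\bf do}\\
        2.1.\>\>\> add vertices of $N_H(v_i)$ to $U$ until $|U|=2k+1$ or $U=N_H[v_i]$;\\
        2.2.\>\>\> {\bf if} $U$ contains twins $a,x$ of $H$ {\bf then}\\
        \>\>\>\> $w(a)\leftarrow w(a)+w(x)$; \ record that $x$ is merged into $a$;\\
        2.3.\>\>\> {\bf else}\\
        \>\>\>\> $c\leftarrow c_U$, the function of Lemma~\ref{lem:cone};\\
        \>\>\>\> choose $x$ with $c(x)>0$ that minimizes $\lambda=\lfloor w(x)/c(x)\rfloor$;\\
        \>\>\>\> $w\leftarrow w-\lambda c$;\\
        2.4.\>\>\> $H\leftarrow H-x$; \ $U\leftarrow U\setminus\{x\}$;\\
        3.\> $S\leftarrow\emptyset$; \ {\bf for each} vertex $x$, in reverse order of deletion, {\bf do}\\
        3.1.\>\> {\bf if} $x$ was merged into a vertex $a$ {\bf then} add $x$ to $S$ if $a\in S$;\\
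        3.2.\>\> {\bf else} add $x$ to $S$ if $N_G(x)\cap S=\emptyset$;\\
        4.\> {\bf return} $V(G)\setminus S$.
      \end{tabbing}
    \end{minipage}}
  \caption{The approximation algorithm for weighted association set.}
  \label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:ratio}
  Algorithm {\sc window-asso} returns an association set of $G$ of weight
  at most $(2+1/k)\,\asso{G,w}$.  If $k=n$, its weight is at most
  $2\,\asso{G,w}$.
\end{theorem}
\begin{proof}
  Let $\rho=2$ if $k=n$, and $\rho=2+1/k$ otherwise.  Let $H_j$ and $w_j$
  be the working graph and its weights at the start of round $j$, and let
  $H_{n+1}$ be the empty graph.  For the final set $S$, write
  $S_j=S\cap V(H_j)$ and $X_j=V(H_j)\setminus S$.  We show by downward
  induction on $j$ that $S_j$ is a dominating cluster set of $H_j$, and
  that
  \begin{equation}\label{eq:induction}
    w_j(X_j)\le\rho\,\asso{H_j,w_j}+(2n-1)(n+1-j).
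  \end{equation}
  Both claims are trivial for $j=n+1$.  Let $x$ be the vertex deleted in
  round $j\le n$.  When step~3 reaches $x$, the current set is $S_{j+1}$.

  Suppose first that $x$ is merged into $a$.  If $a\in S_{j+1}$, then
  $S_j=S_{j+1}\cup\{x\}$, which is dominating and is a cluster set by
  Proposition~\ref{prop:twins}.  Otherwise $S_j=S_{j+1}$.  This set
  contains a neighbor of $a$, which is also adjacent to the twin $x$.
  Since $x\in X_j$ if and only if $a\in X_j$, we have
  $w_j(X_j)=w_{j+1}(X_{j+1})$.  Now~\eqref{eq:induction} follows from
  Proposition~\ref{prop:twins} and the induction hypothesis.

  Suppose next that round $j$ executes step~2.3.  Either $x$ has a
  neighbor in $S_{j+1}$, or it is added as a component by itself.  In
  both cases $S_j$ is a dominating cluster set.  The window is twin-free,
  and after step~2.1 it satisfies one of the two hypotheses of
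  Lemma~\ref{lem:local}; when $k=n$ it always satisfies the first.  Hence
  $c(X_j)\le\rho\,\asso{H_j,c}$.

  Let $w'=w_j-\lambda c$.  By the choice of $\lambda$ and
  Lemma~\ref{lem:cone}(1), $w'$ is nonnegative and $w'(x)<c(x)\le 2n-1$.
  As $w_{j+1}$ is the restriction of $w'$ to $H_j-x$, we have
  $\asso{H_{j+1},w_{j+1}}\le\asso{H_j,w'}$.  Therefore
  \begin{align*}
    w_j(X_j)&\le w_{j+1}(X_{j+1})+w'(x)+\lambda c(X_j)\\
    &\le\rho\bigl(\asso{H_j,w'}+\lambda\,\asso{H_j,c}\bigr)+(2n-1)(n+1-j).
  \end{align*}
  Evaluating $w'$ and $c$ on a minimum association set of $(H_j,w_j)$
  shows that $\asso{H_j,w'}+\lambda\,\asso{H_j,c}\le\asso{H_j,w_j}$.
  This completes the induction.

  The output is $X_1$, and $w_1=2kn^2w$, where $w$ is the input weight
  function.  For $j=1$ the additive term of~\eqref{eq:induction} is less
  than $2n^2$.  Dividing by $2n^2$ gives
  \[
    k\,w(X_1)<k\rho\,\asso{G,w}+1 .
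  \]
  Both $k\,w(X_1)$ and $k\rho\,\asso{G,w}$ are integers, so
  $w(X_1)\le\rho\,\asso{G,w}$.
\end{proof}

\section{An efficient implementation}

Steps~1, 3, and~4 take $O(m)$ time.  For step~2.1 we keep a pointer into
the adjacency list of the center in $G$.  It only moves forward, so this
step takes $O(m)$ time over the whole run.  Once the table of $U$ is
known, twins in $U$ can be read from it, and steps~2.2 and~2.3 take
$O(|U|^2)$ time by Lemma~\ref{lem:cone}.  What is left is to produce the
tables.  In each round we \emph{query} $\first{a,b}$ for every edge $ab$
of $H[U]$.  Comparing two neighborhoods from scratch at every query would
be too slow, so we remember the work done by earlier queries.  We give
two ways of doing this.

A vertex is \emph{live} if it is still in $H$.  For each live vertex $a$,
we store $N_H[a]$ in increasing order as a doubly linked list $L(a)$,
ending with the sentinel $n+1$.  The lists are built in $O(m)$ time by
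bucket sorting.  With cross pointers, a vertex $x$ is removed from all
lists in $O(\deg(x))$ time.  Note that $\first{a,b}$ is the smaller entry
at the first position where $L(a)$ and $L(b)$ differ, or $n+1$ if the
lists are equal.

\begin{lemma}\label{lem:stacks}
  Consider any sequence of vertex deletions and $q$ queries, each query
  being given by a pointer to an edge.  Let $F$ be the set of distinct
  edges queried.  The sequence can be processed in time
  \[
    O\Bigl(m+q+\sum_{ab\in F}|N_G[a]\cap N_G[b]|\Bigr).
  \]
\end{lemma}
\begin{proof}
  Every edge $ab$ has a stack of vertices, initially empty.  Each vertex
  on it carries pointers to its entries in $L(a)$ and $L(b)$.  The
  invariant is that the live vertices on the stack, read from the bottom,
  form a common prefix of the two lists.  Deleting a vertex preserves the
  invariant without touching any stack.

  To answer a query, pop until the stack is empty or its top is live.
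  Then scan the two lists in parallel from the end of this prefix,
  pushing common entries, until the entries differ or both are the
  sentinel.  A vertex is popped only after its deletion, so each vertex
  of $N_G[a]\cap N_G[b]$ is pushed at most once on this stack.  Apart
  from pushes and pops, a query takes constant time.
\end{proof}

The second method shares the work among different edges, at the price of
a logarithmic cost per query.  It uses the dynamic trees of Sleator and
Tarjan~\cite{sleator}.  These maintain a forest with numerical edge
labels, and support each of the following in $O(\log n)$ time: joining
two trees by an edge, removing an edge, and finding an edge of minimum
label on the path between two vertices.

\begin{lemma}\label{lem:tree}
  Any sequence of vertex deletions and $q$ queries can be processed in
  $O(m+(n+q)\log n)$ time.
\end{lemma}
\begin{proof}
  Over the original entries of each list $L(a)$ we build a balanced
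  binary tree, and flag each node that has a live entry or the sentinel
  below it.  A deletion clears flags upward as far as necessary.  Each
  flag is cleared at most once, so this takes $O(m)$ time in total.
  Using the flags, we can find the first entry of $L(a)$ that is at least
  a given number in $O(\log n)$ time.

  We also maintain a tree $T$ on all of $V(G)$, deleted vertices
  included.  Its edges need not be edges of $G$, and they have labels in
  $\{1,\dots,n+1\}$.  The invariant is that if an edge $yz$ has label
  $\ell$, then $N_G[y]$ and $N_G[z]$ contain the same live vertices
  smaller than $\ell$.  Initially $T$ is any path, with all labels $1$.
  Deletions preserve the invariant.

  To answer a query on $ab$, find an edge $e$ of minimum label $\ell$ on
  the path from $a$ to $b$ in $T$.  By the invariant along this path,
  $L(a)$ and $L(b)$ have the same entries below $\ell$.  Locate in both
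  lists the first entry that is at least $\ell$, and scan in parallel
  from there to obtain $\ell'=\first{a,b}\ge\ell$.  Then replace $e$ by
  an edge $ab$ with label $\ell'$.  The result is again a tree satisfying
  the invariant.  The query takes $O(\log n)$ time plus the number of
  common entries scanned.

  To count these entries, fix a vertex $x$, and let $T_x$ be the spanning
  forest of $T$ formed by the edges with labels greater than $x$.  If
  $x<\ell$, then the whole path and the new edge belong to $T_x$, so the
  replacement does not change the vertex sets of its components.  If
  $x\ge\ell$, then $e$ is not in $T_x$, so the replacement removes no
  edge from $T_x$.  Thus the components of $T_x$ never split.

  Suppose the query scans $x$ as a common entry.  Then $\ell\le x<\ell'$
  and $a,b\in N_G[x]$.  The vertices $a$ and $b$ are in different
  components of $T_x$ before the replacement, and in the same component
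  after it.  So the number of components of $T_x$ that meet $N_G[x]$
  decreases, which can happen at most $\deg(x)$ times.  Over all queries,
  at most $2m$ common entries are scanned.
\end{proof}

We can now prove the two theorems.  For the first, we take vertices of
large degree as centers first.  The work spent on a window that is later
abandoned can then be charged to its center.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  We may assume $k\le n$, since $k=n$ already gives ratio $2$.  Sort the
  vertices in $O(m)$ time so that $\deg(v_1)\ge\dots\ge\deg(v_n)$, and
  run {\sc window-asso}.  The ratio is given by Theorem~\ref{thm:ratio}.
  There are $n$ rounds and each window has at most $2k+1$ vertices.
  Hence there are $O(k^2n)$ queries, and steps~2.2 and~2.3 take $O(k^2n)$
  time apart from building the tables.

  For the bound $O(m+k^2n\log n)$, test adjacency by binary search in the
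  sorted adjacency arrays of $G$, and answer the queries by
  Lemma~\ref{lem:tree}.

  For the bound $O(k^2m)$, use Lemma~\ref{lem:stacks}.  Call it an
  \emph{admission} of $u$ when a live vertex $u$ enters a window,
  possibly as its center.  At an admission we scan the adjacency list of
  $u$ to find its edges to the other vertices of the window, and we keep
  pointers to these edges.  This takes $O(k+\deg(u))$ time.  There are at
  most $2k$ such edges, and each contributes at most $\deg(u)+1$ to the
  sum in Lemma~\ref{lem:stacks}.  Every queried edge arises in this way.
  The total time is therefore $O(m+k^2n+kD)$, where $D$ is the sum of
  $\deg(u)$ over all admissions.

  After its admission, a vertex $u$ stays in the window until either $u$
  or the center is deleted.  Each vertex is deleted once, so the
  admissions that end with the deletion of $u$ contribute at most $2m$ to
  $D$.  For each center $v_i$, at most $2k$ other vertices remain in the
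  window when $v_i$ is deleted.  They come after $v_i$ in the ordering,
  because $v_1,\dots,v_{i-1}$ were deleted before $v_i$ became the
  center.  So each has degree at most $\deg(v_i)$, and these admissions
  contribute at most $\sum_i 2k\deg(v_i)=4km$.  Thus $D=O(km)$, and the
  running time is $O(k^2m)$.

  The algorithm uses whichever implementation has the smaller bound.
\end{proof}

For ratio $2$ the windows must be whole neighborhoods, and so we take
vertices of small degree first.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Compute in $O(m)$ time an ordering in which each $v_i$ has minimum
  degree in $G[\{v_i,\dots,v_n\}]$~\cite{matula}.  Let $d_i\le\delta$ be
  this degree, that is, the number of later neighbors of $v_i$.  Note
  that $\sum_i d_i=m$.  Run {\sc window-asso} with this ordering and
  $k=n$, answering the queries by Lemma~\ref{lem:stacks}.  The ratio is
  $2$ by Theorem~\ref{thm:ratio}.

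  When $v_i$ becomes the center, all its live neighbors enter the window
  at once, and $|U|\le d_i+1$.  We find the edges inside $U$ by scanning
  the list of later neighbors of each vertex of $U$.  This takes
  $O(\delta(d_i+1))$ time, and $O(\delta m)$ time over all centers.

  A round with center $v_i$ makes $O((d_i+1)^2)$ queries, and its other
  work on the window has the same bound.  The vertex $x$ deleted in this
  round belongs to $\{v_i,\dots,v_n\}$, so $\deg(x)\ge d_i$ by the choice
  of the ordering.  Hence $(d_i+1)^2\le(\delta+1)(\deg(x)+1)$.  Summing
  over the deleted vertices bounds the number of queries, and this work,
  by $O(\delta m)$.

  Finally, let $\tau$ be the number of triangles of $G$.  Counting each
  triangle at its earliest vertex, as in~\cite{chiba}, gives
  $\tau\le\sum_i\binom{d_i}{2}\le\delta m/2$.  The sum in
  Lemma~\ref{lem:stacks} is at most $2m+3\tau=O(\delta m)$.  The total
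  time is thus $O(\delta m)$.  A subgraph of minimum degree $\delta$ has
  at least $\delta(\delta+1)/2$ edges, so $\delta\le\sqrt{2m}$, and the
  time is $O(m^{3/2})$.
\end{proof}

\end{document}
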